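\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\Case}[1]{\smallskip\noindent{\em Case #1:\/} }
\newcommand{\row}[1]{\langle #1\rangle}
\newcommand{\im}{\mathrm{Im}\,}

\title{On the number of states of real-time\\ deterministic pushdown automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degree of a strict deterministic language is the least number of states of a
deterministic pushdown automaton which accepts it by empty stack. The degrees are known
to form an infinite hierarchy, and it has been an open problem whether the level of a
given language can be computed. We solve this problem for the real-time strict
deterministic languages. All leftmost derivations which are consistent with the current
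stack are merged into one graph, whose width is the number of states. We show how to
decide whether this graph can be made thinner. If it can, we obtain an equivalent
real-time automaton with one state less. If it cannot, then no equivalent deterministic
pushdown automaton has fewer states, even if $\varepsilon$-moves are allowed. For
languages which require $\varepsilon$-moves, the problem remains open.
\end{abstract}

\section{Introduction}

A nondeterministic pushdown automaton never needs more than one state. A deterministic
one does, since its states are the only way to carry information downwards while the
stack is popped. Harrison and Havel \cite{HH1} have measured this information by the
{\em degree\/} of a strict deterministic language. It equals the least number of states
of a deterministic pushdown automaton (dpda) which accepts the language by empty stack.
They have proved that the degrees form an infinite hierarchy. Its first level consists,
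apart from $\{\varepsilon\}$, of the simple languages of Korenjak and Hopcroft \cite{KH}.
This leads to a basic question: Given an automaton, can one compute the degree of its
language? Masopust \cite{Ma} records this question as open.

Some related questions have been answered. It is decidable whether the language of a dpda
is regular \cite{Va}, and whether it is {\em real-time strict\/} \cite{HH2}, i.e.,
accepted by empty stack without $\varepsilon$-moves \cite{OIH}. Friedman and Greibach
\cite{FG} have related such subclass problems to the equivalence problem, which
S\'enizergues \cite{Se} has shown to be decidable. By his theorem, an automaton with fewer
states can be found by enumeration whenever one exists. What is missing is a way to
recognize that none exists. For weighted automata over a commutative field, the analogous
minimization problem is solved by the linear hull of Bell and Smertnig \cite{BS,BLR}. This
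method does not carry over directly. Our weights are languages, which do not commute, and
a linear dependence between them need not save a state.

Our graph of derivations resembles a construction of Blum \cite{Bl}, which is related to the graph-structured
stack of Tomita \cite{To}. To obtain small $LR(k)$-parsers, Blum merges the stacks of all
potential leftmost derivations into one graph. All paths of this graph spell the same
viable prefix, and the parser decides its moves from the right contexts collected along
these paths. We use our graph to analyze an automaton instead of running it. The
number of states is the width of the graph, and the right contexts form a vector which
depends linearly on the level below. Saving a state means finding narrow places in the
graph at bounded distances.

We will show that this is decidable for every real-time automaton. Hence, the degree of a
real-time strict language is computable, and so is an automaton with that many states. We
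know of no earlier algorithm for any level above the first. We do not settle the question
for languages which are not real-time strict. The reader is assumed to know the elementary
theory of pushdown automata.

\section{Basic Notations}

A {\em dpda\/} is a six-tuple $M=(Q,\Sigma,\Gamma,\delta,q_0,Z_0)$ with the usual meaning.
It accepts by empty stack, and it is {\em real-time\/} if it has no $\varepsilon$-moves.
The {\em degree\/} $\deg(L)$ is the least $|Q|$ of a dpda which accepts $L$. In
\cite{HH1}, a final state is required in addition. This gives the same number, since the
lowest stack symbol can be marked.

Stacks are written with the top at the right. A {\em configuration\/} is a word $c=\tau q$
with $\tau\in\Gamma^*$ and $q\in Q$. Its {\em height\/} is $|c|:=|\tau|$. Its {\em value\/}
$L(c)$ is the language accepted from $c$. It is {\em reachable\/} if some input leads from
$Z_0q_0$ to $c$. For a language $Y$, we write $w^{-1}Y:=\{v\mid wv\in Y\}$ and call this a
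{\em quotient\/} of $Y$. For $Y\neq\emptyset$, $\|Y\|$ is the length of a shortest word
of $Y$.

A {\em row\/} is a tuple of pairwise disjoint languages whose union is prefix-free. The
{\em unit row\/} $e_p$ has the entry $\{\varepsilon\}$ at position $p$ and is empty
elsewhere. A matrix is {\em deterministic\/} if it consists of rows in this sense. In a
product of deterministic matrices, each word is obtained at most once, and the product is
again deterministic. Hence, we may identify languages with their characteristic series in
$\mathbb{Q}\langle\!\langle\Sigma\rangle\!\rangle$. If $F$ is a row, $Y$ is a deterministic
matrix and no proper prefix of $w$ lies in an entry of $F$ then
\begin{equation}\label{eq:der}
w^{-1}(FY)=(w^{-1}F)Y.
\end{equation}
For a configuration $c$, let $\row{c}$ be the row whose entry $r\in Q$ consists of the
inputs on which $M$, started in $c$, empties the stack in state $r$. Let $\mu(\tau)$ be
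the matrix with the rows $\row{\tau q}$, $q\in Q$. Let $V(\sigma)$ be the column with the
entries $V_q(\sigma):=L(\sigma q)$. Then
$$V(\sigma\tau)=\mu(\tau)V(\sigma)\qquad\mbox{and}\qquad L(\sigma c)=\row{c}V(\sigma).$$
If $M$ is real-time then all words in $\row{c}$ have length at least $|c|$. In particular,
only finitely many configurations have a given nonzero row.

Besides the theorems of Menger and Ramsey and the decidability of the theory of real
closed fields, we use the following known facts.
\begin{itemize}
\item[(F1)] The equivalence of two dpdas is decidable \cite{Se}. Hence, so is the equality
of the values, or of the rows, of two configurations.
\item[(F2)] The reachable configurations of a dpda form an effectively regular set
\cite{Bu}.
\item[(F3)] The ring $\mathbb{Q}\langle\!\langle\Sigma\rangle\!\rangle$ embeds into a skew
field $K$ \cite{Co}.
\item[(F4)] Let $\pi$ be an odd prime, and let $A$ be a rational square matrix whose
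denominators are prime to $\pi$ and which is congruent to the identity modulo $\pi$. For a
rational vector $x$ and a rational linear form $f$, the sequence $f(A^tx)$, $t\geq0$, is
identically zero or has only finitely many zeros. This is Skolem's $p$-adic method; see
\cite{Ca}.
\end{itemize}
We regard $K^d$ as a right vector space, on which matrices act from the left. As in
\cite{BS}, a subset of $K^d$ or of $\mathbb{Q}^d$ is {\em closed\/} if it is a finite union
of subspaces. The following elementary properties do not depend on commutativity. A
subspace is never the union of finitely many proper subspaces. There is no infinite
strictly descending chain of closed sets. Hence, each set $Y$ has a smallest closed
superset, its {\em closure\/}. The maximal subspaces in the closure are its {\em
components\/}. If $E$ is a component then $Y\cap E$ is not covered by finitely many proper
subspaces of $E$. A linear map sends the closure of $Y$ into the closure of the image
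of $Y$.

\smallskip
Section 3 introduces the graph of an automaton and the notion of a tight automaton.
Section 4 removes a state from an automaton which is not tight. Section 5 proves a pumping
theorem for linear representations. Section 6 shows that tight automata are minimal, and
Section 7 shows how to decide tightness.

\section{The Graph of a Pushdown Automaton}

From now on, $M$ is a real-time dpda with $n\geq2$ states which accepts $L$. Let $G$ be the
usual unambiguous grammar of $M$, whose variable $[pXr]$ generates the entry $(p,r)$ of
$\mu(X)$. Suppose that $M$ has reached $X_1\ldots X_lq$. A leftmost derivation in $G$ may
then have any of the stacks
$$[qX_lr_{l-1}]\,[r_{l-1}X_{l-1}r_{l-2}]\ldots[r_1X_1r_0].$$
There can be exponentially many of them, but they all consist of the same symbols $X_j$.
We merge them into a graph similar to that of \cite{Bl}. Its nodes are the pairs $(j,r)$. It has an
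edge from $(j,r)$ to $(j-1,r')$, labelled by the language of $[rX_jr']$, if this language
is nonempty. The stacks are the paths from $(l,q)$ to level $0$. If we concatenate the
labels along each path from $(j,r)$ to level $0$ and take the union, we obtain
$V_r(X_1\ldots X_j)$.

There are three reasons why fewer than $n$ states may suffice at some level. A node may be
unused, all words may pass through a bottleneck between two levels, or the language of a
node may be expressible by other nodes. We make these reasons precise one after the other.

\smallskip
A stack $\sigma$ is {\em wide\/} if all entries of $V(\sigma)$ are nonempty and there is a
configuration $c$ such that $\sigma c$ is reachable and all entries of $\row{c}$ are
nonempty. By (F2), we can construct a deterministic finite automaton $\mathcal{A}$ whose
state $s(\sigma)$ after reading $\sigma$ determines the sets
$$\{c\mid\sigma c\mbox{ is reachable}\}\qquad\mbox{and}\qquad
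\{p\mid V_p(\sigma)\neq\emptyset\}.$$
Then $s(\sigma)$ determines effectively whether $\sigma$ is wide. Let $N$ be the number of
states of $\mathcal{A}$.

\smallskip
For $X\in\Gamma$, consider the directed graph whose vertices are the nonzero rows
$w^{-1}\row{Xp}$, where $p\in Q$ and $w\in\Sigma^*$. It has an edge labelled $a$ from $F$
to $a^{-1}F$. The rows $\row{Xp}$ are its {\em sources\/}, and the unit rows are its {\em
sinks\/}. We call $X$ {\em full\/} if there are $n$ vertex-disjoint simple paths from the
sources to the sinks. In this case, the $n$ sources are distinct, and we fix such paths.
Otherwise, Menger's theorem gives a set of at most $n-1$ vertices which meets every path
from a source to a sink. We fix such a set and call it the {\em blocking set\/} of $X$.
Let $\Gamma_0$ be the set of full symbols.

The set $\Gamma_0$ is computable, since we can search for both alternatives in parallel.
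Disjointness of given paths is decidable by (F1). For a given finite set of vertices, the
configurations which have one of these rows form a computable finite set. Whether $M$ can
pop $X$ while avoiding them is an emptiness test for a context-free language.

The labels of the paths fixed for $X\in\Gamma_0$ define $n$ runs of $M$. They start in the
configurations $Xp$ and empty the stack in $n$ different states. For
$\omega\in\Gamma_0^*$, we join these runs from the top symbol to the bottom symbol. This
gives $n$ runs which start in the configurations $\omega p$ and empty the stack. We call
them the {\em tracks\/} of $\omega$. To compare tracks, we need an elimination step which
is familiar from the equivalence proofs in \cite{Ja,Se}.

\begin{lem}\label{l:elim}
Let $B\neq B'$ be rows, and let $Y$ be a deterministic matrix with nonzero rows $Y_p$ such
that $BY=B'Y$. Then, after possibly exchanging $B$ and $B'$, there are a word $w$ and an
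index $p$ such that $C:=w^{-1}B'$ satisfies $C\neq0$, $C\neq e_p$ and $Y_p=CY$.
\end{lem}
\Proof
Let $w$ be a shortest word on which the rows differ, say $w\in B_p\setminus B'_p$. No proper
prefix of $w$ lies in an entry of $B$. By minimality, the same holds for $B'$. Now
(\ref{eq:der}) gives $Y_p=w^{-1}(BY)=w^{-1}(B'Y)=CY$. We have $C\neq0$ since $Y_p\neq0$,
and $C\neq e_p$ since $\varepsilon\notin C_p$.
\QED

\begin{lem}\label{l:tracks}
Configurations on different tracks of $\omega\in\Gamma_0^*$ have different rows.
\end{lem}
\Proof
Let $X$ be full. First, we show the following claim. If a vertex $F$ on one of the fixed
paths equals $B\mu(X)$ for a row $B$ then $F$ is a source $\row{Xr}$ and $B=e_r$. Indeed,
the remainder of the path spells a word in an entry of $B\mu(X)$. This word has a prefix
$v$ in some entry $B_r$, and after $v$ the path is at the source $\row{Xr}$. A fixed path
contains no source except its first vertex. Hence, $v=\varepsilon$, and the claim follows.

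Consequently, $B\mu(X)=B'\mu(X)$ implies $B=B'$. For otherwise, Lemma~\ref{l:elim} would
give $\row{Xp}=C\mu(X)$ with $C\neq e_p$, contrary to the claim.

Now we use induction on $|\omega|$. The case $\omega=\varepsilon$ is clear. Let
$\omega=X\omega'$. A configuration on a track is either $Xc$ with $c$ on a track of
$\omega'$, or it lies on a track of $X$ after the start. Two configurations of the first
kind are distinguished by induction and cancellation of $\mu(X)$. Two of the second kind
are distinguished since the fixed paths are disjoint. The mixed case is excluded by the
claim.
\QED

An {\em equation\/} is a pair $(p,c)$ of a state $p$ and a configuration $c\neq p$. Its
{\em size\/} is $|c|$. It {\em applies\/} to $\sigma$ if $\sigma c$ is reachable, which
depends only on $s(\sigma)$. It {\em holds\/} for $\sigma$ if
$$V_p(\sigma)=\row{c}V(\sigma).$$
A stack is {\em $D$-free\/} if no equation of size at most $D$ both applies to it and holds
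for it. A wide stack $\sigma$ is a {\em base\/} if $\sigma\omega$ is wide for some
$\omega\in\Gamma_0^N$. Again, this depends only on $s(\sigma)$. We say that $M$ is {\em
tight\/} if for every $D$ there is a $D$-free base.

\smallskip
As an example, consider
$$L_1=\{b^t0a^t\#,\ b^t1a^{t+1}\#\mid t\geq0\}\quad\mbox{and}\quad
L_2=L_1\cup\{b^t1a^t\#\mid t\geq0\}.$$
The obvious automata push an $X$ for each $b$ and keep the digit in the state. For $L_1$,
the two entries of $V$ are $a^t\#$ and $a^{t+1}\#$, and the equation $(1,X0)$ holds. For
$L_2$, they are $a^t\#$ and $(\varepsilon+a)a^t\#$. They are still linearly dependent, but
no equation holds. It will follow that $\deg(L_2)=2$.

\section{The Construction of a Smaller Automaton}

Assume that $M$ is not tight, and choose $D$ such that no base is $D$-free. The new
automaton has to know which equation holds for its stack. The set of stacks for which an
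equation holds need not be regular. Nevertheless, a finite automaton can always name one
valid equation.

\begin{lem}\label{l:choice}
There is a deterministic finite automaton $\mathcal{B}$ whose state after reading $\sigma$
determines $s(\sigma)$ and, if $\sigma$ is a base, an equation of size at most $D$ which
applies to $\sigma$ and holds for $\sigma$.
\end{lem}
\Proof
For a state $s$ of $\mathcal{A}$, let $\mathcal{X}_s\subseteq K^n$ be the closure of
$\{V(\sigma)\mid s(\sigma)=s\}$. The states of $\mathcal{B}$ are the pairs $(s,E)$ where $E$
is a component of $\mathcal{X}_s$. The initial component contains $V(\varepsilon)$. If $X$
leads from $s$ to $s'$ in $\mathcal{A}$ then it leads from $(s,E)$ to some $(s',E')$ with
$\mu(X)E\subseteq E'$. Thus, the component reached by $\sigma$ contains $V(\sigma)$.

Each equation defines a subspace of $K^n$. If $s$ is the state of a base then
$\mathcal{X}_s$ is covered by the subspaces of the finitely many applicable equations of
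size at most $D$. Hence, each of its components lies in one of them.
\QED

Let $h\geq D$ be an upper bound for the height of every configuration whose row belongs to
a blocking set. We will divide the stack of $M$ into blocks of bounded length which are
separated by gates. A {\em gate\/} at a stack $\sigma$ consists of a set of configurations
of height at most $h$, its {\em exits\/}. The exits are divided into at most $n-1$ numbered
classes. The members of a class have the same row, and one of them is its {\em
representative\/}. In addition, a gate may have a {\em jump\/}, which is an equation
$(p,c')$ that applies to $\sigma$ and holds for $\sigma$. There is also a special gate at
the empty stack. Its exits are all states, and they form one class.

A configuration $c$ is {\em safe\/} for a gate at $\sigma$ if the following is true. Every
run from $c$ which empties the stack in a state $r$ with $V_r(\sigma)\neq\emptyset$ contains
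an exit or ends in the state $p$ of the jump.

Let $\sigma\omega\tau q$ be reachable, where $|\omega|=N$ and $|\tau|>h$. For
$\omega=\omega'\omega''$, call a state $r$ {\em live\/} at $\sigma\omega'$ if both
$V_r(\sigma\omega')$ and the entry $r$ of $\row{\omega''\tau q}$ are nonempty. We can always
place a gate within $\omega$, as follows.

\Case{1} Fewer than $n$ states are live at some $\sigma\omega'$.

We place the gate there. Its exits are the live states, each in a class of its own.

\Case{2} Case 1 does not apply, and $\omega=\omega'X\omega''$ where $X$ is not full.

We place the gate at $\sigma\omega'$. For each row in the blocking set of $X$, the
configurations with this row form a class. We choose a representative $c$ which can be
reached from some $Xp$. Since all states are live at $\sigma\omega'X$, the configuration
$\sigma\omega'c$ is reachable.

\Case{3} Neither of the first two cases applies.

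Then $\sigma$ and $\sigma\omega$ are wide and $\omega\in\Gamma_0^N$. Hence, $\sigma$ is a
base. We place the gate at $\sigma$, with the equation $(p,c')$ from Lemma~\ref{l:choice}
as its jump. Its exits are the $n-1$ states other than $p$, each in a class of its own.

\smallskip
In each case, the part of the configuration above the gate is safe for it and has height
greater than $h$.

Now we define the automaton $M'$. Its states are $1,\ldots,n-1$. A stack symbol of $M'$ is
a {\em block\/}, which consists of
\begin{enumerate}
\item a {\em content\/} $\theta\in\Gamma^*$ of length less than $2h+N+2$,
\item the gate below $\theta$ and the state of $\mathcal{B}$ at this gate, and
\item a {\em table\/} which assigns configurations of height at most $h$ to some of the
states of $M'$.
\end{enumerate}
If $M'$ is in state $i$, its blocks have the contents $\theta_0,\ldots,\theta_k$, and the
table of the top block assigns $c_i$ to $i$, then $M'$ {\em represents\/} the configuration
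$\theta_0\ldots\theta_kc_i$. It starts in state $1$ with one block, which has the content
$Z_0$, the special gate and the table $1\mapsto q_0$. On an input symbol $a$, it performs
the following steps in a single move.
\begin{enumerate}
\item Compute the successor $c$ of $\theta_kc_i$ under $a$ in $M$. If there is none, stop.
\item If the top gate has a jump $(p,c')$ and $c=p$ then replace $c$ by $c'$.
\item If $c$ is an exit of the top gate then pop the block and enter the state which is the
number of its class. This ends the move. If $c$ is no exit and $|c|=0$ then stop.
\item Otherwise, let $c=\theta q$. While $|\theta|\geq2h+N+2$, place a gate within the $N$
symbols which follow the first $h+1$ symbols of $\theta$. The part of $\theta$ below the new
gate becomes a block. It keeps the old gate, and its table lists the representatives of the
new gate. Continue with the part above. Finally, store the remaining $\theta$ in the top
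block with the table $1\mapsto q$, and enter state $1$.
\end{enumerate}
All data needed for these steps are contained in the top block. Consecutive gates are more
than $h$ symbols apart. Hence, a configuration which lies above one gate is never an exit of
a lower gate. In particular, no second pop is required after a pop, and $M'$ is real-time.

We claim that the following invariant holds after each input $x$ which $M'$ has read.
\begin{itemize}
\item[a)] The represented configuration is reachable in $M$ and has the value $x^{-1}L$.
\item[b)] For each gate on the stack, the part above the gate is safe for it.
\item[c)] If a gate at $\sigma$ has a jump then all configurations $\sigma r$, $r\in Q$, are
safe for the lower gates. Here, we mean their parts above these gates.
\end{itemize}
Step 1 preserves the invariant since it starts in a configuration which is no exit. For
steps 2 and 3, let the top gate be at $\sigma$. A configuration $\sigma c$ is safe for a
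lower gate if and only if $\sigma r$ is safe for it for all $r$ with
$\row{c}_r\neq\emptyset$. Hence, a jump preserves b) because of c). It preserves a) because
its equation applies and holds. A pop replaces an exit by a representative with the same
row. This preserves the value and b), and reachability has been ensured in Case~2. In
step 4, a new gate satisfies b) by construction. It satisfies c) because in Case~3 all
configurations $\sigma r$ can be reached from the current one without passing an exit of a
lower gate.

By a) and b), $M'$ stops only if the input cannot be extended to a word of $L$. It empties
its stack exactly when the represented stack becomes empty, i.e., when $x\in L$. This gives
the first half of our criterion.

\begin{theo}\label{t:reduce}
If $M$ is not tight then $L$ is accepted by a real-time dpda with $n-1$ states.
\end{theo}

\section{The Pumping of Linear Representations}

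In this section, $\kappa$ assigns a $d\times d$ matrix over $K$ to each symbol of $\Gamma$,
and $\lambda$ assigns a rational $e\times e$ matrix to each symbol, where $e\geq1$. Both are
extended to words in the same order as $\mu$; e.g.,
$\kappa(\sigma\tau)=\kappa(\tau)\kappa(\sigma)$. We will never compute with $\kappa$. All
bounds depend on $\kappa$ only through $d$.

A pair $(u,y)$ of nonempty words is a {\em loop\/} if
\begin{enumerate}
\item $\kappa(y)$ maps $\im\kappa(u)$ bijectively onto itself, and
\item $\lambda(y)$ maps $\im\lambda(u)$ onto itself, and in some basis this map satisfies the
hypothesis of (F4).
\end{enumerate}
We find loops by an induction on the rank, in the manner of Mandel and Simon \cite{MS}.

\begin{lem}\label{l:loops}
From $d$, $\lambda$ and $k$, we can compute a number $T$ such that every word of length $T$
has a factor $uz_1\ldots z_k$ in which each $z_i$ ends with $u$ and all pairs
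$(u,z_{a+1}\ldots z_b)$, $0\leq a<b\leq k$, are loops.
\end{lem}
\Proof
Let $\rho(w)$ be the sum of the ranks of $\kappa(w)$ and $\lambda(w)$. By downward induction
on $r$, we compute a length $T_r$ which suffices for all words with $\rho\geq r$. We start
with $T_{d+e+1}:=1$ and finish with $T:=T_0$.

Suppose that $T_{r+1}$ is known. For each word $u$ of this length, fix a basis of
$\im\lambda(u)$. Consider all pairs $u,u'$ of such words for which $\lambda(u')$ maps
$\im\lambda(u)$ bijectively onto $\im\lambda(u')$. Choose an odd prime $\pi$ such that the
matrices of these finitely many bijections and of their inverses have denominators prime
to $\pi$. Let $m:=k|\Gamma|^{T_{r+1}}\pi^{e^2}+1$ and $T_r:=mT_{r+1}$.

Let $w=u_1\ldots u_m$ with $|u_i|=T_{r+1}$ and $\rho(w)\geq r$. If some $\rho(u_i)$ exceeds
$r$ then we are done by induction. Otherwise, each $u_i$, and hence each product of
consecutive $u_i$, has the same two ranks as $w$. Thus, in both representations, $u_{i+1}$
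maps the image of $u_i$ bijectively onto the image of $u_{i+1}$. Colour $i$ by the word
$u_i$ and by the matrix modulo $\pi$ of the resulting map from $\im\lambda(u_1)$ to
$\im\lambda(u_i)$. Some $k+1$ indices have the same colour, and they give the desired
factor.
\QED

Now we fix a column $v\in K^d$ and linear forms $g_1,\ldots,g_m$ on $K^d$, and we let
$$P:=\{\sigma\in\Gamma^*\mid g_i\kappa(\sigma)v\neq0\mbox{ for }1\leq i\leq m\}.$$
We also fix $v'\in\mathbb{Q}^e$ and call $\lambda(\sigma)v'$ the {\em point\/} of $\sigma$.
Let $\mathcal{X}$ be the closure of the set of points of the words in $P$. Our goal is to
find the point of a short word in each component of $\mathcal{X}$.

A {\em scheme\/} $S$ is an expression
$$x_0\,(u_1y_1^{t_1})\,x_1\ldots(u_jy_j^{t_j})\,x_j$$
where the $(u_i,y_i)$ are loops and the $t_i$ are variables. Its {\em instances\/} are
obtained by substituting nonnegative integers. We require that the {\em main instance\/},
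in which all $t_i$ are $1$, belongs to $P$. Let $E(S)$ be the subspace spanned by the points
of all instances.

\begin{lem}\label{l:scheme}
$E(S)\subseteq\mathcal{X}$ for every scheme $S$.
\end{lem}
\Proof
Take an instance in $P$ and vary one exponent $t_i$. We first show that infinitely many of
the resulting instances are in $P$. Let $A$ be the bijection which $\kappa(y_i)$ induces on
$U:=\im\kappa(u_i)$. There are a vector $x\in U$ and a closed set $Z\subseteq U$ such that
the instance with $t_i=t$ is in $P$ if and only if $A^tx\notin Z$. The set
$Z':=\bigcap_{t\geq0}A^{-t}Z$ is closed and satisfies $AZ'\subseteq Z'$. Equality holds,
since otherwise the sets $A^tZ'$ would descend forever. If $A^tx\in Z$ for all large $t$ then
$A^tx\in Z'$ for some $t$, and hence $x\in Z'$. But then none of these instances would be
in $P$.

Suppose that $E(S)\not\subseteq\mathcal{X}$. For each component of $\mathcal{X}$, choose a
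linear form which vanishes on it but not on $E(S)$. We fix $t_1,t_2,\ldots$ one after the
other and maintain two conditions. The instance in which all remaining exponents are $1$ is
in $P$, and none of the chosen forms vanishes identically as a function of the remaining
exponents. Infinitely many values of the next exponent preserve the first condition. By
(F4), all but finitely many values preserve the second. At the end, we have a word in $P$
whose point lies in no component, a contradiction.
\QED

Let $E$ be a component of $\mathcal{X}$. Choose $\sigma\in P$ such that its point lies in $E$
and in no other component. We start with the scheme $\sigma$, which has no loops, and
shorten it without ever decreasing $E(S)$.

Let $d':=\max\{d,e^e\}$. Choose $k$ such that every colouring of the pairs from
$\{0,\ldots,k\}$ with $m+1$ colours has a monochromatic set of size $d'+1$. Let $T$ be given
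by Lemma~\ref{l:loops}. Suppose that some word $x_i$ of the current scheme $S$ has length at
least $T$. Then it contains a factor $uz_1\ldots z_k$ as in that lemma, of length at most
$T$. For $a<b$, let $S_{ab}$ be the scheme in which $z_{a+1}\ldots z_b$ is given a new
exponent. It has the same main instance as $S$, and $E(S_{ab})\supseteq E(S)$.

\Case{1} $E(S_{ab})\neq E(S)$ for some $a<b$.

We replace $S$ by $S_{ab}$. This can happen at most $e$ times.

\Case{2} $E(S_{ab})=E(S)$ for all $a<b$.

Then the deletion of $z_{a+1}\ldots z_b$ keeps the points of all instances inside $E(S)$. We
look for $a<b$ such that the deletion also keeps the main instance in $P$ and preserves the
dimension $j$ of $E(S)$. For the latter, fix $j$ instances with independent points. It
suffices that their points remain independent.

Each of these $m+1$ requirements has the form $f_b(w_a)\neq0$. Here, $w_0,\ldots,w_k$ are
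vectors in a space of dimension at most $d'$, and $f_0,\ldots,f_k$ are linear maps with
$f_a(w_a)\neq0$. For the requirement belonging to $g_i$, the vector $w_a$ is the image of $v$
under the prefix of the main instance which ends with $uz_1\ldots z_a$. The map $f_b$ applies
the suffix after $uz_1\ldots z_b$ and then $g_i$. For independence, $w_a$ is the tensor
product of the points of the $j$ corresponding prefixes. The map $f_b$ applies the $j$
suffixes to the respective factors and then takes the exterior product.

Suppose that every pair $a<b$ violates a requirement. Then there are $a_0<\cdots<a_{d'}$ such
that all their pairs violate the same one. Each $f_{a_i}$ vanishes on
$w_{a_0},\ldots,w_{a_{i-1}}$ but not on $w_{a_i}$. Hence, these $d'+1$ vectors are
independent, which is impossible. Therefore, some deletion gives a shorter scheme with the
same $E(S)$, and we perform it.

\smallskip
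The process ends with a scheme $S$ which has at most $e$ loops, each with
$|u_iy_i|\leq T$, and in which all $x_i$ are shorter than $T$. By Lemma~\ref{l:scheme},
$E(S)$ lies in a component of $\mathcal{X}$. This component is $E$, since $E(S)$ contains the
point of $\sigma$. The main instance has length at most $(2e+1)T$. We summarize the result.

\begin{theo}\label{t:short}
From $d$, $m$ and $\lambda$, we can compute a number $b$ such that each component of
$\mathcal{X}$ contains the point of a word in $P$ of length at most $b$.
\end{theo}

\section{The Lower Bound for Tight Automata}

Let $M$ be tight, and let $M'$ be any dpda which accepts $L$. We want to show that $M'$ has
at least $n$ states. We say that $M'$ has {\em bounded access\/} if for each $h$ there is an
$H$ with the following property. Every nonempty quotient $Z$ of $L$ is the value of a
reachable configuration of $M'$ from which at most the top $H$ symbols are touched while a
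word $w$ with $|w|\leq h$ and $w^{-1}Z\neq\emptyset$ is read. The run is stopped as soon as the
last letter of $w$ has been read. A real-time automaton has bounded access. We treat automata
with bounded access first and then remove this assumption.

\subsection{Automata with bounded access}

Let $\sigma$ be a base, and let $\sigma\omega$ be wide where $\omega\in\Gamma_0^N$. The tracks
of $\omega$ show that all stacks between $\sigma$ and $\sigma\omega$ are wide. Two of them have
the same state in $\mathcal{A}$. Hence, there are $\alpha\in\Gamma_0^*$ and
$\beta\in\Gamma_0^+$, depending only on $s(\sigma)$, such that $\sigma\alpha\beta^t$ is wide for
all $t\geq0$. After replacing $\beta$ by a power, we can assume two further properties. Each
track of $\beta$ ends in the state in which it starts, and all matrices $\mu(\beta^t)$,
$t\geq1$, have their nonempty entries at the same positions. Let $\ell_0$ be the maximum of
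$\|Y\|$ over the nonempty entries $Y$ of these finitely many matrices $\mu(\beta)$.

For each state of $\mathcal{A}$ which belongs to wide stacks, fix a configuration $c$ as in the
definition of ``wide'' and a word $w_p$ from each entry $\row{c}_p$. Then for every wide stack
$\tau$, there is a quotient $Z$ of $L$ such that $V_p(\tau)=w_p^{-1}Z$ for all $p$. Let $h$ bound
the lengths of all these words, and let $H$ be given by bounded access.

Take the corresponding configuration of $M'$ for $Z$, and split it below its top $H+1$ stack
symbols, or at the bottom if it has fewer. Let $c'$ be the upper part, and let $W$ be the column
of the values of the lower part, with one entry for each state of $M'$. Then $Z=\row{c'}W$. By
(\ref{eq:der}),
\begin{equation}\label{eq:head}
V_p(\tau)=F_pW\qquad\mbox{for all }p\in Q,
\end{equation}
where $F_p=w_p^{-1}\row{c'}$. We replace the entry $j$ of $F_p$ by the empty set whenever $W_j$
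is empty. Only finitely many rows $F_p$ can occur. Hence, there is a constant $\ell_1$,
independent of $\tau$, such that all their nonempty entries contain a word of length at most
$\ell_1$.

Let $t:=\ell_0+\ell_1+1$. Next, we choose a base $\sigma$ on which the tracks of
$\alpha\beta^t$ do not meet. Suppose that $c_1$ and $c_2$ lie on different tracks and
$L(\sigma c_1)=L(\sigma c_2)$. By Lemma~\ref{l:tracks}, $\row{c_1}\neq\row{c_2}$.
Lemma~\ref{l:elim} with $Y=V(\sigma)$ gives an equation $(p,c)$ which holds for $\sigma$, where
$c$ is reached from $c_1$ or $c_2$. This equation applies to $\sigma$, since
$\sigma\alpha\beta^t$ is wide. It is obtained from a shortest word on which $\row{c_1}$ and
$\row{c_2}$ differ. There are only finitely many pairs $c_1,c_2$, so its size is at most a number
$D$ which does not depend on $\sigma$. Since $M$ is tight, we can choose a $D$-free base $\sigma$.
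Then configurations on different tracks have different values above $\sigma$.

Now we apply (\ref{eq:head}) to $\tau:=\sigma\alpha\beta^t$. Fix $p\in Q$, and let $b_p$ be the
minimum of $\|V_r(\sigma\alpha)\|$ over all $r$ for which the entry $(p,r)$ of $\mu(\beta)$ is
nonempty. Since $M$ is real-time, the choice of $\beta$ gives
$$\|V_p(\tau)\|\geq b_p+t\qquad\mbox{and}\qquad\|V_p(\sigma\alpha\beta)\|\leq b_p+\ell_0.$$
Let $v$ be the input which leads from $\tau p$ along its track to $\sigma\alpha\beta p$. Suppose
that no prefix of $v$ lies in an entry of $F_p$. Then $V_p(\sigma\alpha\beta)=(v^{-1}F_p)W$, and
hence
$$\|V_p(\sigma\alpha\beta)\|\;\geq\;\min\{\|W_j\|\mid (F_p)_j\neq\emptyset\}\;\geq\;
\|V_p(\tau)\|-\ell_1.$$
This contradicts the choice of $t$. So some prefix of $v$ lies in an entry $j$ of $F_p$, and
after this prefix the track has the value $W_j$. Different tracks give different indices $j$.
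Therefore, $M'$ has at least $n$ states.

\subsection{Automata with $\varepsilon$-moves}

Now let $M'$ be arbitrary. Without changing its states, we can assume that each
$\varepsilon$-move just pops the top symbol. To achieve this, follow the $\varepsilon$-moves from
each configuration $Xq$. If they empty the stack, replace them by one pop. If they lead to a
configuration which reads, combine them with its reading moves. Otherwise, delete the move. In
this subsection, $\mu$, $V$ and $\row{\cdot}$ refer to $M'$.

\begin{lem}\label{l:access}
$M'$ has bounded access.
\end{lem}
\Proof
Let $Z$ be a nonempty quotient of $L$, and let $c$ be a reachable configuration of $M'$ of least
height with value $Z$. Let $|w|\leq h$ and $w^{-1}Z\neq\emptyset$. At most $h$ of the symbols of
$c$ are touched by reading moves during the run on $w$. Hence, it suffices to bound the length of
a factor of the stack of $c$ which this run removes by consecutive $\varepsilon$-moves.

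Suppose that such a factor is long. We apply Lemma~\ref{l:loops} to it, with $\kappa=\mu$ and
trivial $\lambda$. We colour the positions between the words $z_i$ by three data:
\begin{itemize}
\item[--] the state at this position of a deterministic finite automaton for the reachable
configurations,
\item[--] the state of $M'$ when the run on $w$ passes this position, and
\item[--] the set of states in which this position can be exposed from $c$.
\end{itemize}
We colour a pair of positions by the constant term of the matrix of the word between them. If
the factor exceeds a length which depends only on $M'$, Ramsey's theorem gives three positions of
the same colour whose pairs also have the same colour. Thus, we can write
$c=\sigma_1y\sigma_2q$, where $\sigma_1$ ends with $u$, the pair $(u,y)$ is a loop, the three data
agree at both ends of $y$, and the constant term of $\mu(y)$ is idempotent. Let $R$ be the set of
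states in the third datum.

All configurations $c_t:=\sigma_1y^t\sigma_2q$ are reachable, and
$w^{-1}L(c_t)=w^{-1}Z$. Hence, $\|L(c_t)\|\leq h+\|w^{-1}Z\|$ for all $t$. Each $L(c_t)$ is a
quotient of $L$, and so it is the value of a configuration of the real-time automaton $M$ of
bounded height. Therefore, there are only finitely many different languages $L(c_t)$.

Let $W$ and $B$ be the restrictions of $V(\sigma_1)$ and $\mu(y)$ to $R$. The rows of $\mu(y)$
with index in $R$ are empty outside $R$. Hence, $B^tW$ is the restriction of $V(\sigma_1y^t)$. Its
entries are quotients of $L(c_t)$ by words which do not depend on $t$. So the sequence $B^tW$ takes
only finitely many values. The matrix $B$ maps the projection of $\im\mu(u)$ to the coordinates in
$R$ onto itself, and hence bijectively. This projection contains $W$. Therefore, the sequence is
purely periodic.

On the other hand, the sequence converges word by word. Call a state {\em silent\/} if $y$ is
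popped from it without reading. By idempotence, a silent state leads to a silent state which leads
to itself. From any other state, popping $y$ consumes a letter. Hence, membership of a word $x$ in
an entry of $B^tW$ does not depend on $t$ once $t\geq|x|+2$.

A convergent periodic sequence is constant. Thus, $BW=W$ and $L(c_0)=Z$. This contradicts the
minimality of $c$.
\QED

Together with Section 6.1, this gives the second half of our criterion.

\begin{theo}\label{t:lower}
If $M$ is tight then every dpda which accepts $L$ has at least $n$ states.
\end{theo}

\section{The Minimization Algorithm}

It remains to decide tightness. Its definition refers to equations of all sizes. We will compute
one size which is enough.

Since $\mathcal{A}$ is finite, it suffices to treat each state $s$ of $\mathcal{A}$ which belongs to
bases separately. Let $P_D$ be the set of $D$-free stacks $\sigma$ with $s(\sigma)=s$. These sets
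decrease with $D$, and we have to decide whether all of them are nonempty.

Each $P_D$ has the form considered in Section 5. For $\kappa$, we take the direct sum of $\mu$ and
the $0$-$1$ transition matrices of $\mathcal{A}$. One linear form tests that the state is $s$. For
each applicable equation $(p,c)$ of size at most $D$, there is the form $e_p-\row{c}$.

For $\lambda$, we use generating functions. Let $z:=1/(2|\Sigma|)$, and let
$\overline{Y}:=\sum_{w\in Y}z^{|w|}$ for a language $Y$. By Kraft's inequality,
$\overline{Y}\leq2^{-j}$ if $Y$ is prefix-free and has no word shorter than $j$. This evaluation
respects products of deterministic matrices. The entries of the matrices $\overline{\mu(X)}$ form the
least nonnegative solution of the polynomial system given by the unambiguous grammar $G$. Hence, they
are computable real algebraic numbers. They generate a number field $\Phi$. We identify $\Phi^n$ with
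$\mathbb{Q}^e$ and obtain a rational representation $\lambda$ in which the point of $\sigma$ is
$\overline{V(\sigma)}$.

Let $\mathcal{X}_D$ be the closure of the points of $P_D$, and let $b(D)$ be the bound of
Theorem~\ref{t:short} for $P_D$. Let $\ell$ be the maximum of $\|Y\|$ over the nonempty entries $Y$ of
all matrices $\mu(X)$. We define
$$D_0:=0\qquad\mbox{and}\qquad
D_{i+1}:=\max\{D_i,\ \lceil\ell\,b(D_i)\log_2(2|\Sigma|)\rceil\}.$$

\begin{lem}\label{l:test}
All sets $P_D$ are nonempty if and only if $P_{D_{e+1}}$ contains a stack of length at most
$b(D_{e+1})$.
\end{lem}
\Proof
If $P_{D_{e+1}}$ is nonempty then it contains such a stack by Theorem~\ref{t:short}. This proves one
direction.

Conversely, let $P_{D_{e+1}}$ be nonempty. Since the sets $\mathcal{X}_D$ decrease, there are components
$E_i$ of $\mathcal{X}_{D_i}$ with $E_{e+1}\subseteq\cdots\subseteq E_0$. These are $e+2$ subspaces of
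$\mathbb{Q}^e$. Hence, $E_i=E_{i+1}=:E$ for some $i$.

By Theorem~\ref{t:short}, $E$ contains the point of a wide stack $\sigma$ with $|\sigma|\leq b(D_i)$. Each
$V_p(\sigma)$ contains a word of length at most $\ell\,b(D_i)$. Therefore, every equation $(p,c)$ of size
greater than $D_{i+1}$ satisfies
$$\overline{\row{c}}\;\overline{V(\sigma)}\;\leq\;2^{-|c|}\;<\;2^{-D_{i+1}}\;\leq\;
\overline{V_p(\sigma)}.$$
So the vectors $x\in E$ with $x_p=\overline{\row{c}}\,x$ form a proper subspace of $E$.

Let $D>D_{i+1}$. The equations whose size is greater than $D_{i+1}$ and at most $D$ give finitely many such
subspaces. Since $E$ is a component of $\mathcal{X}_{D_{i+1}}$, some stack in $P_{D_{i+1}}$ has its point in
$E$ but in none of these subspaces. None of these equations holds for this stack. Hence, it belongs to
$P_D$.
\QED

Membership of a given stack in $P_D$ is decidable by (F1). Thus, Lemma~\ref{l:test} decides tightness, and we
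arrive at the following procedure.

\bigskip
\noindent{\bf Algorithm} {\sc Minimize}\\
{\bf Input:} A real-time dpda $M$.\\
{\bf Output:} An equivalent real-time dpda with $\deg(L(M))$ states.\\
{\bf Method:}
\begin{itemize}
\item[(1)] If $M$ has only one state then output $M$ and halt.
\item[(2)] Compute $\mathcal{A}$, $\Gamma_0$ and $\lambda$. For each state of $\mathcal{A}$ which belongs to
bases, perform the test of Lemma~\ref{l:test}. If one of the tests succeeds then output $M$ and halt.
\item[(3)] Enumerate the real-time dpdas with one state less than $M$ until one of them is equivalent to $M$.
Replace $M$ by it and return to (1).
\end{itemize}
Step (3) terminates by Theorem~\ref{t:reduce}, and the output is minimal by Theorem~\ref{t:lower}. The
algorithm can also be started from an arbitrary dpda. By \cite{OIH}, it is decidable whether its language is
real-time strict. If it is, an equivalent real-time dpda can be found by enumeration and (F1). We have reached
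our main result.

\begin{theo}\label{t:main}
Let $L$ be a language which is given by a dpda.
\begin{enumerate}
\item If $L$ is real-time strict then $\deg(L)$ is computable.
\item If $L$ is real-time strict then a real-time dpda for $L$ with $\deg(L)$ states exists and can be
constructed. In particular, $\varepsilon$-moves do not save states.
\item Given $n$, it is decidable whether $L$ is accepted by empty stack by a real-time dpda with at most $n$
states.
\end{enumerate}
\end{theo}

\section{Conclusion}

We have shown that the states of a real-time deterministic pushdown automaton can be minimized. A state can be
saved exactly if every sufficiently long part of the graph of all derivations contains an unused node, a
bottleneck, or an equation of bounded size. The following problems remain.
\begin{enumerate}
\item The computation of the degree of an arbitrary strict deterministic language. With $\varepsilon$-moves, a
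track can pass a long part of the stack without reading, and large equations need not have small coefficients.
Hence, the arguments of Sections 6.1 and 7 do not apply.
\item The complexity of the minimization. Our bounds are computable, but the induction in Lemma~\ref{l:loops}
does not give an elementary bound.
\item The trade-off between the number of states and the number of stack symbols of a real-time automaton.
\end{enumerate}

\end{document}
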